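# Light Scalar Four-Quark and Molecule Sum Rules at Higher Orders without Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albuquerque, Narison and Rabetiarivony analysed the light scalar molecule and four-quark states with Laplace sum rules (LSR), modelling the perturbative (PT) corrections up to ${\cal O}(\alpha_s^5)$ by factorization. We go beyond this model, and beyond existing next-to-leading order (NLO) calculations, in three ways.

1. We obtain in closed form the terms $\alpha_s^{n+1}n_f^n$ of the PT mass sum rule for every $n$, including non-factorizable exchange and annihilation.
2. We obtain its complete ${\cal O}(\alpha_s^2)$ term for all annihilation-free currents of definite anomalous dimension. These include two scalar nonets.
3. For the same currents, we derive the NLO coefficient of the gluon condensate.

For the dominant nonet current, at the LSR scale used in that analysis, the ${\cal O}(\alpha_s^2)$ term lowers the mass by 0.27 GeV, about ten times the PT error quoted there. The preference of the pole-dominance condition for a mass above 1 GeV is therefore not stable under higher orders in this channel. The results are collected in Tables 1 to 3.

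## 1. Introduction

Sum rules for light scalar four-quark currents give conflicting answers. Ref. [1] finds masses near 1 GeV and excludes 0.5–0.6 GeV by requiring the resonance to dominate the continuum. Refs. [2,4] find a light $\sigma$. Radiative corrections are large in this channel, so their treatment matters.

### • Present status of the radiative corrections

Ref. [1] represents the higher orders by a convolution of two meson spectral functions. Exact NLO PT terms were calculated in Ref. [3] and used in Ref. [4]. Ref. [5] treats all $0^+$ currents at NLO in a basis of renormalization eigenvectors.

Related results exist for weak operators. Ref. [6] gives their renormalization group (RG) invariant NLO spectral functions, and Ref. [7] gives the NLO position-space correlators of $\Delta F=2$ operators.

We know of no all-order result for these correlators, and of no NLO calculation of their $\langle\alpha_sG^2\rangle$ term.

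### • Ideas taken from earlier work

We use the following known ideas.

- ⋄ The reduction of a multiquark correlator to pairs of lines in position space [3].
- ⋄ Jaffe's colour-spin operator [8].
- ⋄ The separation of a coefficient into a conformal part and a part proportional to $\beta_0$ [9,10].
- ⋄ The generation of a $G^2$ insertion by differentiation with respect to the coupling [11]. Ref. [12] used it to relate lowest-order Wilson coefficients to one-loop anomalous dimensions.

Combined with published two-quark correlators and anomalous dimensions, they give our results without any new loop integral.

## 2. The QCD Laplace sum rule (LSR) approach

### • Form of the LSR

Let $\rho(t)=\frac1\pi{\rm Im}\,\psi(t)$ be the spectral function of a scalar current ${\cal O}$. The moments, the mass and the pole-to-continuum ratio are

$$
{\cal L}_n=\int_0^{t_c}dt\,t^ne^{-t\tau}\rho(t),\qquad M^2=\frac{{\cal L}_1}{{\cal L}_0},\qquad R_{P/C}=\frac{{\cal L}_0}{\int_{t_c}^\infty dt\,e^{-t\tau}\rho(t)} .\tag{1}
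$$

We work in the chiral limit, with $a=\alpha_s/\pi$ in the $\overline{\rm MS}$ scheme and

$$
\mu^2\frac{da}{d\mu^2}=-\beta_0a^2-\beta_1a^3-\dots,\qquad \beta_0=\frac{11}{4}-\frac{n_f}{6}.
$$

For three flavours, $\beta_0=9/4$ and $\beta_1=4$.

### • The slope of the spectral function

The normalization of the current cancels in $M$ and $R_{P/C}$. The relevant PT quantity is therefore

$$
\left.\frac{d\ln\rho^{pert}}{d\ln t}\right|_{t=\mu^2}=4+\sum_{n\ge1}d_n\,a^n(\mu).\tag{2}
$$

The condensates enter only through their ratio to $\rho^{pert}$.

### • Position space

We use the Euclidean correlator $\psi(x)=\langle{\cal O}(x){\cal O}^\dagger(0)\rangle$ at $x\ne0$. The Källén–Lehmann representation gives

$$
\psi(x)=(x^2)^{-\Delta}\quad\Longleftrightarrow\quad\rho(t)=\frac{\pi^2\,4^{2-\Delta}}{\Gamma(\Delta)\Gamma(\Delta-1)}\,t^{\Delta-2}.\tag{3}
$$

## 3. The QCD inputs

### • Bubble chains

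The terms $a^{n+1}n_f^n$ come from one gluon carrying $n$ quark loops. They are generated as follows [13]. Multiply the gluon propagator by $(e^{5/3}\mu^2/k^2)^u$ and compute in four dimensions the relative one-gluon correction $aK(u)$, which is proportional to $(x^2)^u$. The leading-$n_f$ terms of $d\ln\psi/d\ln x^2$ are then

$$
a\,(\beta_0a)^n\,\partial_u^n\,[uK(u)]_{u=0}.\tag{4}
$$

For gluon exchange, the counterterms of the current are independent of $x$ and drop out of Eq. (4). No convention for evanescent operators is needed.

### • Two-quark correlators

Define

$$
\phi(u)=\frac{16}{3}\sum_{k\ge2}\frac{(-1)^k\,k}{[k^2-(1-u)^2]^2},\qquad\phi(0)=1 .\tag{5}
$$

Apart from the factor $(e^{5/3}\mu^2/Q^2)^u$, the relative corrections to the Adler function [14] and to the second derivative of the scalar correlator [15] are

$$
B_V=\frac{2\phi}{2-u},\qquad B_S=\frac{4}{u(2-u)}+(1-u)^2\phi .\tag{6}
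$$

In the notation of Ref. [15], $B_S=\frac2u(1-u)(1+uG_D)$, with $G_D=\frac{2}{1-u}-\frac1{2-u}+\frac12(1-u)\phi$.

### • Anomalous dimensions

We take the four-quark matrices $\gamma=\gamma^{(0)}a/4+\gamma^{(1)}a^2/16$ from Eqs. (3.2)–(3.9) of Ref. [16]. With their sign convention, the scaling dimension is $6+\gamma$.

### • The gluonic correlator

The spectral function of $G^2=G^a_{\mu\nu}G^{a\,\mu\nu}$ at $\mu^2=t$ is [17]

$$
\rho_{G^2}=\frac{2t^2}{\pi^2}\left[1+\left(\frac{73}{4}-\frac76n_f\right)a\right].\tag{7}
$$

## 4. The bubble chain to all orders

### • Exchange between two lines

Decompose the current into Weyl fields, and treat antiquarks as charge-conjugate quarks. Each line from $0$ to $x$ has a colour generator $T_i$ and a handedness $\chi_i=\pm$. Under the rotations that fix $x$, it carries a spin $\vec\sigma_i/2$, and its free propagator is proportional to the unit matrix.

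Gluon emission at a point $y$ multiplies a line by a matrix $v_\mu+\vec\sigma\cdot\vec w_\mu$. The trace part $v_\mu$ does not depend on $\chi$, because a term odd in $\chi$ would be a pseudovector built from $x$ and $y$ alone.

After integration over both vertices, rotational invariance leaves only the structures $1$ and $\vec\sigma_i\cdot\vec\sigma_j$. The coefficient of $1$ comes from the trace parts and is independent of handedness. By parity, the other coefficient depends only on $\chi_i\chi_j$.

The self-energies are spin independent. A colour singlet of $m$ lines satisfies $-\sum_{i<j}T_i\cdot T_j=mC_F/2$, with $C_F=4/3$, so they can be absorbed in the first structure. For any $m$, the diagrams in which every line runs from $0$ to $x$ thus give

$$
K=-\sum_{i<j}\frac{T_i\cdot T_j}{C_F}\left[k_0+\kappa_{\chi_i\chi_j}\,\vec\sigma_i\cdot\vec\sigma_j\right].\tag{8}
$$

This operator is to be averaged over the normalized tree-level colour-spin-flavour wave function of the current.

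### • Fixing the functions from two-quark currents

For $m=2$, the scalar current is a same-handed spin singlet, so its correction is $k_S=k_0-3\kappa_+$. The vector current has opposite-handed lines. Its component along $x$ is a singlet and the other three form a triplet, so that

$$
k_0=\tfrac14(k_\parallel+3k_\perp).
$$

By the dispersion relations, Eq. (6) corresponds to the relative spectral corrections

$$
\frac{B_S\,(e^{5/3}\mu^2/t)^u}{\Gamma(2-u)\Gamma(1+u)}\qquad\text{and}\qquad\frac{B_V\,(e^{5/3}\mu^2/t)^u}{\Gamma(1-u)\Gamma(1+u)} .
$$

Set

$$
N(u)=\left(\frac{e^{5/3}\mu^2x^2}{4}\right)^u\frac{\Gamma(3-u)}{2\,\Gamma(1+u)} .
$$

Eq. (3) with $\Delta=3-u$ gives $k_S=NB_S$.

The vector correlator has the form $(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)f$. Eq. (3) with $\Delta=2-u$ gives the relative correction $N\phi/(1-u/2)^2$ to $f$. Acting on $(x^2)^{-p}$, the derivatives produce $6p$ along $x$ and $-2p(2p-1)$ transversally. Relative to $p=2$, their spin average is

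$$
\frac14\left[\frac p2+3\,\frac{p(2p-1)}{6}\right]=\frac{p^2}{4}.
$$

With $p=2-u$, we find

$$
k_0=N\phi,\qquad k_S-k_0=N\left[\frac{4}{u(2-u)}-u(2-u)\phi\right].\tag{9}
$$

### • Four lines

A derivative-free Lorentz scalar has either four lines of equal handedness or two of each. In the second case, each same-handed pair has spin zero, and $\vec\sigma_i\cdot\vec\sigma_j$ has vanishing matrix elements for opposite-handed lines. Hence $\kappa_-$ never contributes, and Eq. (8) becomes

$$
K=N(u)\left\{2\phi+H\left[\frac{4}{u(2-u)}-u(2-u)\phi\right]\right\},\tag{10}
$$

$$
H=\frac14\sum_{i<j,\ \chi_i=\chi_j}(T_i\cdot T_j)(\vec\sigma_i\cdot\vec\sigma_j).\tag{11}
$$

A single matrix therefore governs gluon exchange at all orders. The pole at $u=0$ identifies it with $-\gamma^{(0)}/8$. Below, $H$ also denotes its expectation value in a given current.

### • Annihilation

The only other diagram of order $a^{n+1}n_f^n$ has one pair annihilating into the chain while the other pair propagates freely. Consider a current $q_1q_2\bar q_3\bar q_4$ with $q_1\ne q_2$ and $q_3\ne q_4$. Let $A$ be the probability that a pair of flavour $f$ forms the octet vector current $\bar f\gamma_\mu T^af$, summed over $f$.

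We subtract the two end loops like the loops inside the chain, which fixes the penguin counterterm. With $\ell=\ln(\mu^2/Q^2)+5/3$, the polarization function of the annihilating pair changes as

$$
\ell\ \to\ \ell-\frac a6\,\frac{\ell^2}{1+n_fa\ell/6}.\tag{12}
$$

Contraction with the free spectator pair takes the average $\frac14(k_\parallel+3k_\perp)$. By the vector calculation above, a term $e^{u\ell}$ in the polarization function then gives the relative correction $u(1-u/2)N(u)$. The powers $\ell^{n+2}$ in Eq. (12) follow by differentiating at $u=0$.

### • The spectral function

Eq. (3) with $\Delta=6-u$ turns $N(u)$ into $(\mu^2/t)^uP(u)$, where

$$
P(u)=\frac{\sin\pi u}{\pi u}\,\frac{1440\,e^{5u/3}}{(1-u)(2-u)(3-u)^2(4-u)^2(5-u)} .
$$

Differentiating with respect to $\ln t$ gives our first result:

$$
\boxed{\,d_{n+1}=-\beta_0^{\,n}\,(X_n+H\,Y_n-A\,Z_n)+{\cal O}(n_f^{\,n-1})\,}\tag{13}
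$$

Here, with all derivatives taken at $u=0$,

$$
X_n=\partial_u^n[2u\phi P],\qquad Y_n=\partial_u^n\!\left[\left(\frac4{2-u}-u^2(2-u)\phi\right)P\right],\qquad Z_n=\frac16\,\partial_u^{n+2}\!\left[u^2\left(1-\frac u2\right)P\right].
$$

For $n=0$, Eq. (13) is exact. Table 1 follows from the expansions

$$
P=1+\tfrac{68}{15}u+9.4492u^2+12.1943u^3+11.0526u^4+\dots,
$$

$$
\phi=1-1.4749u+2.2751u^2-2.9275u^3+\dots
$$

| Order | $n$ | $X_n$ | $Y_n$ | $Z_n$ |
|---|---|---|---|---|
| $\alpha_s$ | 0 | 0 | 2 | 1/3 |
| $\alpha_s^2$ | 1 | 2 | 151/15 | 121/30 |
| $\alpha_s^3$ | 2 | 12.23 | 43.86 | 28.73 |
| $\alpha_s^4$ | 3 | 60.46 | 187.4 | 149.4 |
| $\alpha_s^5$ | 4 | 270.9 | 798.3 | 594.6 |

*Table 1. The coefficients in Eq. (13).*

### • A check from the tensor current

Eq. (8) predicts the correction $k_T=k_0+\kappa_+=(4k_0-k_S)/3$ for the tensor current, which was not used as input. At $\mu^2=4e^{-2\gamma_E}/x^2$,

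$$
k_T=-\frac2{3u}+\frac59+\left(\frac{235}{54}-4\zeta_3\right)u+\dots
$$

The $\overline{\rm MS}$ subtraction, fixed by the tensor anomalous dimension, adds $\frac2{3u}(1+\frac{13}6u-\frac38u^2+\dots)$. The result is

$$
2a+n_f\left(-\frac{443}{648}+\frac23\zeta_3\right)a^2,
$$

in agreement with Eq. (28) of Ref. [18].

## 5. The molecule and four-quark currents

We now evaluate $H$ and $A$ for the $\bar u\bar dud$ currents of Ref. [1]. In each of them, $\bar f_Lf_L$ and $\bar f_Rf_R$ come with orthogonal spectators. Such a pair is therefore a vector, rather than an axial vector, with probability 1/2. This factor cancels the sum over the two flavours.

### • The $\pi^+\pi^-$ molecule

The current $(\bar d\,i\gamma_5u)(\bar u\,i\gamma_5d)$ consists of two colour- and spin-singlet pairs, each contributing 1 to $H$. Half of its chiral components can annihilate, and the recoupled pair is an octet with probability 8/9. Hence

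$$
H=2,\qquad A=\frac49 .\tag{14}
$$

### • The pseudoscalar ⊕ scalar current

The current is

$$
{\cal O}^{S/P}=\epsilon_{abc}\epsilon_{dec}\left[(\bar u_a\gamma_5C\bar d_b^T)(u_d^TC\gamma_5d_e)+r\,(\bar u_aC\bar d_b^T)(u_d^TCd_e)\right].
$$

In terms of the colour-antisymmetric diquarks $D_\chi=u_\chi^TCd_\chi$ and $\bar D_\chi=\bar u_\chi C\bar d_\chi^T$, it equals

$$
(1+r)(\bar D_LD_R+\bar D_RD_L)-(1-r)(\bar D_LD_L+\bar D_RD_R).\tag{15}
$$

Each diquark contributes $\frac14(-\frac23)(-3)=\frac12$ to $H$. Only the second term can annihilate, with octet probability 2/3. Hence

$$
H=1,\qquad A=\frac{(1-r)^2}{3(1+r^2)} .\tag{16}
$$

### • The vector ⊕ axial-vector current

Up to normalization, the current is

$$
{\cal O}^{V/A}=(\bar u_a\gamma_\mu\gamma_5C\bar d_b^T)\left[u_a^TC\gamma^\mu\gamma_5d_b-(a\leftrightarrow b)\right]+r\,(\bar u_a\gamma_\mu C\bar d_b^T)\left[u_a^TC\gamma^\mu d_b+(a\leftrightarrow b)\right].
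$$

Its four chiral components are related by flavour antisymmetry, and two of them can annihilate. The component $\bar u_{La}\bar d_{Rb}u_{Lc}d_{Rd}$ has the colour tensor

$$
(r-1)\,\delta_{ac}\delta_{bd}+(r+1)\,\delta_{ad}\delta_{bc}.
$$

The same-handed pair $(ad)$ is a singlet with probability $p_+$, and the annihilating pair $(ac)$ with probability $p_-$, where

$$
p_\pm=\frac{(1\pm2r)^2}{3(1+2r^2)} .
$$

Singlet pairs give $H=2$ and octet pairs give $H=-1/4$. Therefore

$$
H=\frac{9p_+-1}{4}=\frac{1+6r+5r^2}{2(1+2r^2)},\qquad A=\frac{1-p_-}{2}=\frac{(1+r)^2}{3(1+2r^2)} .\tag{17}
$$

### • Comments

⋄ In the chiral limit, $K^+K^-$ has the values (14). The $K^+\pi^-$, $\bar u\bar dus$ and $\bar u\bar sds$ currents have the same $H$ as their non-strange partners and half the value of $A$.

⋄ The convolution of two conserved currents, used for ${\cal O}^{V/A}$ in Ref. [1], gives $d_1=0$. The exact value at $r=1/\sqrt2$ is $d_1=-2H+A/3=-3.71$.

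⋄ The NLO logarithm used in Ref. [4] has the coefficient $(7-6\sqrt2)/4$. This is $2H$ at $r=-1/\sqrt2$, without annihilation. The condensate term used there is proportional to $7+6\sqrt2$ and belongs to $r=+1/\sqrt2$. Section 7 shows that both must contain the same $H$, so these two terms refer to different currents.

⋄ For $\pi^+\pi^-$ with $\beta_0=9/4$, Eq. (13) gives the slope

$$
4-3.85a-45.8a^2-441a^3-4.20\times10^3a^4-4.11\times10^4a^5 .\tag{18}
$$

These large-$\beta_0$ terms do not alternate in sign, and they do not decrease for $a\ge0.11$.

## 6. The complete ${\cal O}(\alpha_s^2)$ term

### • Annihilation-free currents

Chirality forbids annihilation at any order for currents of the type $\bar q_Rq_L\bar q_Rq_L$. These form the $(\bar3,3)$ and $(6,\bar6)$ of $SU(3)_L\times SU(3)_R$. Annihilation is also absent for the traceless multiplets $(8,8)$ and $(27,1)$. Parity partners are understood throughout.

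Each of the two $(\bar3,3)$ multiplets contains one scalar nonet, with the quantum numbers of $\sigma$, $K_0^*$, $a_0$ and $f_0$.

In these four sectors, we call an eigenvector of $H$, with eigenvalue $h$, an *eigen-current*.

### • Derivation

Write $\rho_{ii}\propto1+c_ia+\dots$ at $t=\mu^2$. The constant $c_i$ does not depend on $n_f$.

In the eigenbasis, the off-diagonal correlators are ${\cal O}(a)$ and the off-diagonal anomalous dimensions are ${\cal O}(a^2)$. They enter the RG equation for $\rho_{ii}$ only at ${\cal O}(a^3)$. That equation gives

$$
d_2=\gamma^{(1)}_{ii}/16-\beta_0c_i .
$$

Since $\gamma^{(1)}$ is linear in $n_f$, $d_2$ is linear in $\beta_0$. The coefficient of $\beta_0$ is given by Eq. (13). The remaining term is the value at $\beta_0=0$:

$$
\gamma_*=\frac1{16}\,\gamma^{(1)}_{ii}\Big|_{n_f=33/2}.
$$

This is our second result:

$$
\boxed{\,d_1=-2h,\qquad d_2=\gamma_*-\beta_0\left(2+\frac{151}{15}h\right)}\tag{19}
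$$

It is independent of the operator scheme. A finite renormalization changes $\gamma^{(1)}$ by a multiple of $\beta_0$ and by a commutator with $\gamma^{(0)}$, and neither affects $\gamma_*$.

Integrating Eq. (2), with $L=\ln(t/\mu^2)$, gives

$$
\rho^{pert}\propto t^4\left[1-2haL+a^2\left(d_2L+(2h^2+\beta_0h)L^2\right)\right].\tag{20}
$$

This determines the PT ratio of moments through ${\cal O}(\alpha_s^2)$ for every $\tau$ and $t_c$.

### • Values

In each $2\times2$ block, the two values of $\gamma_*$ follow from two traces. At $N_c=3$ and $n_f=33/2$, Ref. [16] gives

$$
\left({\rm Tr}\,\gamma^{(1)},\ {\rm Tr}\,\gamma^{(0)}\gamma^{(1)}\right)=
\begin{cases}
(-1612/9,\ 129200/27)&(\bar3,3),\\
(-340/9,\ 6704/27)&(6,\bar6),\\
(-695/6,\ 5497/3)&(8,8).
\end{cases}
$$

The first two blocks are the $\mp1$ eigenspaces of the Fierz matrix (3.14) of that reference. The results are listed in Table 2.

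| Multiplet | $h$ | $\gamma_*$ | $d_2$ for $n_f=3$ | $g_1$ |
|---|---|---|---|---|
| $(\bar3,3)$, ${\cal O}_+$ | $(17+\sqrt{241})/12$ | $-(403+9299/\sqrt{241})/72$ | −79.81 | 1.45 |
| $(\bar3,3)$, ${\cal O}_-$ | $(17-\sqrt{241})/12$ | $-(403-9299/\sqrt{241})/72$ | −4.56 | −2.63 |
| $(6,\bar6)$ | $(-1+\sqrt{241})/12$ | $-(85+923/\sqrt{241})/72$ | −33.92 | 0.19 |
| $(6,\bar6)$ | $(-1-\sqrt{241})/12$ | $-(85-923/\sqrt{241})/72$ | 26.33 | −4.94 |
| $(8,8)$ | 2 | −43/6 | −56.97 | 0.90 |
| $(8,8)$ | −1/4 | −7/96 | 1.09 | −0.31 |
| $(27,1)$ | −1/2 | 1/48 | 6.85 | −1.04 |

*Table 2. The annihilation-free eigen-currents. The coefficient $g_1$ is defined in Eq. (26).*

### • A check from weak operators

Eq. (19) is equivalent to

$$
\rho^{pert}\propto t^4a(t)^\nu\,[1+c\,a(t)],\qquad \nu=\frac{2h}{\beta_0},\qquad c=-\frac{d_2+\beta_1\nu}{\beta_0}.
$$

Without penguins, the weak operators $Q_+$ and $Q_-$ have $(h,\gamma_*)=(-\frac12,\frac1{48})$ and $(1,-\frac{43}{24})$. For three flavours we obtain

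$$
a^{-4/9}\left(1-\frac{3649}{1620}a\right),\qquad a^{8/9}\left(1+\frac{9139}{810}a\right).
$$

These are the results of the four-loop calculation of Ref. [6].

## 7. The gluon condensate at NLO

For an eigen-current, write the operator product expansion (OPE) as

$$
\psi(x)=\psi^{pert}(x)\left[1+\frac{\pi}{96}\,g(a)\,\langle\alpha_sG^2\rangle\,x^4+\dots\right].\tag{21}
$$

### • Independence of $n_f$

Through NLO, the diagrams for $g$ have two external gluons at zero momentum and at most one internal gluon. At this order an additional quark loop can only sit on the external legs, where it is scaleless. The operator $\alpha_sG^2$ needs no one-loop renormalization, and the one-loop counterterms of the current contain no $n_f$.

Hence $g$ is independent of $n_f$ through ${\cal O}(a)$. We may compute it at $n_f=33/2$.

### • Calculation at $\beta_0=0$

The conformal Ward identities are broken only by the trace anomaly [10]. At $\beta_0=0$, this is an effect of relative order $a^2$. To the accuracy needed, ${\cal G}=G^2/4$ is then a primary operator of dimension 4.

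The current is also primary, since it has the lowest dimension allowed by its chiral and $U(1)_A$ quantum numbers. After an ${\cal O}(a)$ change of basis, it has the definite dimension

$$
\Delta=6-2ha+\gamma_*a^2 .
$$

Conformal symmetry now fixes

$$
\langle{\cal O}(x){\cal O}^\dagger(0){\cal G}(y)\rangle=C\,\psi^{pert}(x)\,\frac{x^4}{y^4(x-y)^4},\qquad\langle{\cal G}(y){\cal G}(0)\rangle=\frac{24\,(1-a)}{\pi^4y^8}.\tag{22}
$$

The second normalization follows from Eqs. (3) and (7) at $n_f=33/2$.

The derivative $a\,\partial_a$ inserts $\int d^4y\,{\cal G}(y)$ [11]. Remove balls of radius $\epsilon$ around $0$ and $x$. The integral of the three-point function is then

$$
2\pi^2C\,\psi^{pert}\left[\ln(x^2/\epsilon^2)+{\rm const}\right].
$$

The removed regions and the contact terms only renormalize the currents, and add a constant multiple of $\psi^{pert}$. Comparing the coefficient of $\ln x^2$ with that in $a\,\partial_a(x^2)^{-\Delta}$ gives

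$$
C=-\frac{a\,\partial_a\Delta}{2\pi^2}=\frac{a}{\pi^2}\,(h-\gamma_*a).\tag{23}
$$

Next let $y\to\infty$ in Eq. (22). Only ${\cal G}$ and its descendants have a non-zero two-point function with ${\cal G}$. The limit therefore selects the OPE term in Eq. (21):

$$
C=\frac{\pi^2a\,g}{24}\cdot\frac{24(1-a)}{\pi^4}.\tag{24}
$$

Equating Eqs. (23) and (24), we find

$$
g=h+(h-\gamma_*)\,a .\tag{25}
$$

At lowest order, the same argument applies to mixed correlators and gives the matrix $g=H$. This is diagonal in the eigenbasis, so the ${\cal O}(a)$ change of basis made above does not affect Eq. (25).

### • The spectral function

By Eq. (3), the factor $x^4$ in Eq. (21) becomes $16(\Delta-1)(\Delta-2)^2(\Delta-3)/t^2$. Expanding in $a$ gives our third result:

$$
\boxed{\,\rho=\rho^{pert}\left[1+\frac{40\pi\langle\alpha_sG^2\rangle}{t^2}\,(h+g_1a)\right],\qquad g_1=h-\gamma_*-\frac{31}{15}h^2\,}\tag{26}
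$$

### • Checks

⋄ At lowest order and without annihilation diagrams, Eq. (26) holds for any current, with $h$ replaced by $H$. Eqs. (14), (16) and (17) then give the coefficients

$$
80\pi,\qquad40\pi,\qquad20\pi\,\frac{1+6r+5r^2}{1+2r^2}.
$$

All three agree with the spectral functions of Ref. [1].

⋄ The first infrared pole of Eq. (10) lies at $u=2$. Its residue is proportional to $H$, as required for its ambiguity to cancel against that of the condensate.

⋄ The derivation also applies to the scalar two-quark current, for which $h=1$ and $\gamma_*=-23/6$. It gives $g=1+\frac{29}{6}a$. In the Laplace transform, $x^4$ becomes $16(\Delta-1)(\Delta-2)\tau^2$, which supplies a factor $1-3a$ for $\Delta=3-2a$. The predicted correction to the ratio of condensate to PT term is thus $1+\frac{11}6a$. The direct calculation [19] gives $(1+\frac{11}2a)/(1+\frac{11}3a)$, which is the same at this order.

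### • Comment

The $(8,8)$ current with $h=2$ is a product of two scalar densities. Squaring the two-quark correlator and using Eq. (3) gives the PT factor $1+\frac{94}5a$ at $t=\mu^2$.

Correcting the PT term alone, as in Refs. [1,4], would therefore amount to $g_1=-37.6$. The true value is $+0.9$. The condensate term receives almost the same large correction as the PT term, so for this current the large PT correction does not improve the convergence of the OPE.

## 8. The mass of the $\bar u\bar dud$ state

### • Currents

At $r=1$, the current (15) lies entirely in the $(\bar3,3)$ sector. Ref. [1] obtains $M=1225(184)$ MeV from it, with a PT error of 28 MeV. Its OPE there reduces in the chiral limit to the PT and $\langle\alpha_sG^2\rangle$ terms, which are the two terms calculated above.

Since $H=1$ for this current, the tree-level weight of ${\cal O}_+$ is $(1-h_-)/(h_+-h_-)=0.34$. For comparison with Ref. [1] we take $\tau=2.5$ GeV$^{-2}$, inside the range 2.3–2.8 GeV$^{-2}$ quoted there for the $r=1$ nonet. At this point, ${\cal O}_+$ supplies 81% of the lowest-order moment ${\cal L}_0$ at large $t_c$.

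### • The ratio of moments

Let $M_\infty$ be the mass in the limit $t_c\to\infty$. For any positive spectral function,

$$
M(t_c)\le M_\infty,\qquad\text{and}\qquad R_{P/C}\ge1\ \text{ whenever }\ t_c\ge2M_\infty^2 .\tag{27}
$$

The first statement holds because removing large $t$ lowers the mean of $t$. The second is Markov's inequality.

Integration by parts gives $\tau M_\infty^2=1+\langle d\ln\rho/d\ln t\rangle$ for the PT term. The average of $a(t)$ with the weight $t^4e^{-t\tau}$ equals $\bar a+{\cal O}(a^3)$, where $\bar a$ is taken at

$$
\mu^2=e^{25/12-\gamma_E}/\tau=4.51/\tau .
$$

The condensate multiplies ${\cal L}_0$ by a factor $1+z$, obtained by integrating Eq. (26). Using $M^2_\infty=-d\ln{\cal L}_0/d\tau$, we find

$$
\tau M_\infty^2=5-2h\bar a+d_2\bar a^2-\frac{2z}{1+z},\tag{28}
$$

$$
z=\frac{10\pi}{3}\langle\alpha_sG^2\rangle\,\tau^2\left[h+\left(h-\gamma_*-\frac9{10}h^2\right)\bar a\right].
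$$

The neglected corrections are ${\cal O}(\bar a^3)$ in the PT term and ${\cal O}(\bar a^2)$ in $z$.

Table 3 evaluates Eq. (28) with the inputs of Ref. [1]: $\langle\alpha_sG^2\rangle=0.0649$ GeV$^4$, and rounded couplings corresponding to $\Lambda=332$ MeV.

| Current | $\tau$ [GeV$^{-2}$] | $\bar a$ | Lowest order | NLO | With $d_2$ |
|---|---|---|---|---|---|
| ${\cal O}_+$ | 0.5 | 0.078 | 2.96 | 2.77 | 2.59 |
| ${\cal O}_+$ | 1.0 | 0.091 | 1.92 | 1.76 | 1.56 |
| ${\cal O}_+$ | 2.5 | 0.120 | 1.12 | 0.99 | 0.72 |
| ${\cal O}_-$ | 0.5 | 0.078 | 3.15 | 3.17 | 3.16 |
| ${\cal O}_-$ | 1.0 | 0.091 | 2.20 | 2.27 | 2.26 |

*Table 3. $M_\infty$ in GeV. For ${\cal O}_-$ at $\tau=2.5$ GeV$^{-2}$, $z=-0.81$ nearly cancels the PT term, and we quote no value.*

### • On the truncation of the PT series

For ${\cal O}_+$ at $\tau=2.5$ GeV$^{-2}$, the ${\cal O}(\alpha_s^2)$ term lowers $M_\infty$ by 0.27 GeV. By Eq. (27), any positive spectral function with the resulting moments has $M\lesssim0.72$ GeV, and satisfies $R_{P/C}\ge1$ already at $t_c=1.1$ GeV$^2$. Ref. [1] excludes this region.

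This is not a determination of the $\sigma$ mass. The first two PT corrections in Eq. (28) are $-0.65$ and $-1.15$, and the large-$\beta_0$ third-order term of the slope is again $-1.15$. The series shows no convergence at this scale.

### • On the truncation of the OPE

We have kept the same operators as Ref. [1]. We have not included radiatively generated $D=6$ terms, contractions of quark fields within one current into a condensate, terms with $D\ge8$, or instantons. These add to the uncertainty at large $\tau$.

## 9. Summary and conclusions

### • QCD expressions

- ⋄ Eq. (13) gives the leading-$n_f$ terms at all orders, without factorization. The current enters through only two numbers, $H$ and $A$.
- ⋄ Eq. (19) gives the complete ${\cal O}(\alpha_s^2)$ slope for the seven annihilation-free eigen-currents. The $(27,1)$ case reproduces Ref. [6].
- ⋄ Eq. (26) gives the NLO gluon condensate coefficient for the same currents.

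### • $\sigma/f_0(500)$

For the dominant component of the $r=1$ nonet current, the calculated second-order shift is about ten times the PT error of Ref. [1]. It brings the mass well below 1 GeV while respecting pole dominance. That condition therefore cannot be used in this channel to exclude a light four-quark $\sigma$.

### • What is not obtained

Beyond ${\cal O}(\alpha_s^2)$, only the highest power of $n_f$ is exact, and its replacement by $\beta_0$ is an approximation. For currents that can annihilate, this restriction starts at ${\cal O}(\alpha_s^2)$. Quark-mass effects and the NLO four-quark condensate term, which matters for the molecules, remain to be calculated.
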